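\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks=true}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compact convex retracts and the MAP]{A Banach space with the metric approximation property and no generating convex compact Lipschitz retract}
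\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable uniformly convex Banach space with the metric approximation property which admits no Lipschitz retraction onto a compact convex set with dense linear span. Thus the question of Godefroy and Ozawa has a negative answer even for spaces with the bounded approximation property, a case left open by H\'ajek and Medina. We also show that such a retraction exists in every separable space with the $\pi$-property.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Lipschitz retractions of a separable Banach space onto compact convex sets which span a dense subspace. Such sets are called generating. As in \cite{HM21}, we write GCCR for a generating convex compact Lipschitz retract.

Godefroy and Ozawa \cite[Question 3]{GO14} raised the problem of finding a GCCR in an arbitrary separable Banach space, and they observed that an order interval will do if the space has an unconditional basis. H\'ajek and Medina \cite{HM21} obtained a GCCR from any finite dimensional decomposition (FDD). In the opposite direction, they proved that a GCCR which is close enough to a sequence of finite dimensional subspaces forces the $\pi$-property \cite{HM21} or the bounded approximation property (BAP) \cite{HM22}, according to the rate of approximation. Whether the BAP is sufficient for the existence of a GCCR was left open in \cite{HM22}. Later, Medina solved the H\"older version of the problem positively for all separable spaces \cite{Med22}. He also found a space where the Lipschitz constant of the retraction cannot be close to $1$, although that space does have a GCCR \cite{Med23}.

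Our main result (Theorem \ref{main}) is that there is a separable uniformly convex space with the metric approximation property which has no GCCR. Dilating a GCCR, one approximates the identity by equi-Lipschitz maps with compact range, and for this reason the question of Godefroy and Ozawa has been studied together with Kalton's notion of approximability \cite{Kal12}. In our example the identity is approximated even by linear contractions of finite rank, so the obstruction is not a lack of approximability. It follows that the existence of a GCCR does not pass to complemented subspaces (Corollary \ref{cor}). On the positive side, we give a short proof that the $\pi$-property yields a GCCR (Theorem \ref{pi}). Hence, in the chain
$$\text{basis}\ \Rightarrow\ \text{FDD}\ \Rightarrow\ \pi\text{-property}\ \Rightarrow\ \text{BAP},$$
exactly the first three properties guarantee a GCCR.

The proof of Theorem \ref{main} has a linear and a nonlinear part. In the first, we glue a chain of overlapping random finite dimensional spaces to a Banach lattice. Every operator on the resulting space is almost a scalar on the $k$-th link of the chain, and this scalar varies slowly with $k$ (Theorem \ref{rigid}). Random spaces with few operators originate in the work of Gluskin \cite{Glu81}, see \cite{MT03}. Szarek \cite{Sza87} used them to separate the BAP from the existence of a basis, and the comparison of consecutive normalized traces goes back to Enflo \cite{Enf73}. Our space necessarily fails the $\pi$-property. The first space with the BAP and without the $\pi$-property is an unpublished example of Read \cite{Rea}, which we know only through the references to it in \cite{Cas01,HM21}.

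The nonlinear part starts from a simple observation. If $R$ is a $\lambda$-Lipschitz retraction onto $K$ and $x_0\in K$, then the sequence $x_{j+1}=R(x_j+u_j)$ satisfies $\|x_{j+1}-x_j\|\le\lambda\|u_j\|$. Using the convexity of $K$ and a fixed point theorem, we build a stationary version of this recursion, driven by a random input. On the $k$-th link it behaves on average like the linear recursion $x_{j+1}=\mu(x_j+u_j)$, where the scalar $\mu$ depends on $k$. Since $K$ is generating and compact, $\mu$ passes slowly from $1$ to $0$ as $k$ grows. The inequality above then becomes a discrete maximal regularity estimate, and the lattice is chosen to violate it. This lattice is a variant of the superreflexive lattices without the UMD property found by Bourgain \cite{Bou83} and Qiu \cite{Qiu12}. For the failure of maximal regularity in the linear theory, see \cite{KL00}.

We close the introduction by fixing some terminology. All spaces are real, and $\mathcal L(X)$ is the space of bounded linear operators on $X$.

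\begin{definition}
A separable Banach space has the BAP if its identity is the pointwise limit of a sequence of finite rank operators. It has the metric approximation property (MAP) if these operators can be taken of norm at most one, and the $\pi$-property if they can be taken to be projections. In the last case the projections may be chosen with increasing ranges (see \cite{Cas01} or \cite[Section 2]{HM21}).
\end{definition}

\begin{definition}
A subset $K$ of a Banach space $X$ is a GCCR if it is convex and compact, its linear span is dense in $X$, and there is a Lipschitz map $R:X\to K$ with $R(x)=x$ for all $x\in K$.
\end{definition}

Our general references are \cite{BL00} for Lipschitz maps, \cite{Cas01} for approximation properties and \cite{LT79} for convexity and concavity of Banach lattices. The inequalities of Hoeffding and Efron--Stein can be found in \cite{BLM13}.

\section{Main result}

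We first define the space $X$ and describe its operators. We then prove that $X$ has no GCCR, and finish with the positive result for the $\pi$-property. Throughout,
$$q=10^4,\qquad \frac1p+\frac1q=1,\qquad n_k=2^k,$$
and $C$ is an absolute constant whose value may change from one occurrence to the next.

\subsection{The space}

Let $\D$ be the set of dyadic intervals of integers $[i2^l,(i+1)2^l)$, where $i,l\ge0$. For a finitely supported $z:\D\to\R$ we put $\nu_I(z)=|z_I|$ if $I$ is a singleton, and
$$\nu_I(z)=\Big(z_I^2+\big(\nu_{I'}(z)^p+\nu_{I''}(z)^p\big)^{2/p}\Big)^{1/2}$$
if $I$ has halves $I'$ and $I''$. The sequence $\nu_{[0,2^l)}(z)$ is eventually constant, and its limit $\nu(z)$ is a norm lying between the $\ell_2$-norm and the $\ell_p$-norm. Suppose that $J_1,\dots,J_m\in\D$ are pairwise disjoint, that $\mathcal C_i$ is a family of nested dyadic subintervals of $J_i$, and that $z$ is supported on $\bigcup_i\mathcal C_i$. Then the recursion gives
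\begin{equation}\label{chains}
\nu(z)=\bigg(\sum_{i=1}^m\Big(\sum_{I\in\mathcal C_i}z_I^2\Big)^{p/2}\bigg)^{1/p}.
\end{equation}
We enumerate $\D=\{I_0,I_1,\dots\}$ and let $P(I_i)$ be the set of odd multiples of $2^i$. Thus $(P(I))_{I\in\D}$ is a partition of $\N$ into infinite arithmetic progressions.

For $k\in\N$ let $U_k$ and $W_k$ be two copies of $\ell_2^{n_k}$, called the \emph{blocks of level $k$}. Let $H$ be the algebraic orthogonal sum of all blocks, with inner product $\ip{\cdot}{\cdot}$ and Euclidean norm $|\cdot|$. The component of $x\in H$ in a block $b$ is denoted by $x_b$, and we say that $x$ meets $b$ if $x_b\ne0$. We write
$$H_r=\bigoplus_{k\le r}(U_k\oplus W_k),\qquad V_k=U_k\oplus W_k\oplus W_{k+1},$$
so that $\dim H_r\le4n_r$ and $\dim V_k=4n_k$. Our first norm on $H$ is
$$\|x\|_0=\Big(\sum_k|x_{U_k}|^p+\nu(z)^p\Big)^{1/p},\qquad\text{where}\quad z_I=\Big(\sum_{k\in P(I)}|x_{W_k}|^2\Big)^{1/2}.$$
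It is an increasing function of the numbers $|x_b|$, and
\begin{equation}\label{between}
|x|\le\|x\|_0\le\Big(\sum_b|x_b|^p\Big)^{1/p}.
\end{equation}
For any choice of orthonormal bases in the blocks, $\|\cdot\|_0$ is a lattice norm. It is $p$-convex and $2$-concave with constants one, since both properties are preserved by $\ell_p$-sums and $\ell_2$-sums.

We will enlarge its unit ball by means of the following vectors. Here $\|S\|_{2\to2}$ and $\|S\|_{HS}$ are the Euclidean operator norm and the Hilbert--Schmidt norm. The trace of a map $S:V_k\to H$ means the trace of its compression to $V_k$.

\begin{lemma}\label{atoms}
There are $k_*\in\N$ and, for each $k\ge k_*$, a set $\A_k$ of $n_k^{22}$ vectors of $V_k$ with coordinates $\pm n_k^{-1/2}$, such that the following holds for $\A=\bigcup_{k\ge k_*}\A_k$ and all $k\ge k_*$.
\begin{itemize}
\item[(A1)] $|\ip{a_b}{a'_b}|\le n_k^{-2/5}$ for distinct $a,a'\in\A$ and each block $b$ of level $k$.
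\item[(A2)] $n_k^{-22}\sum_{a\in\A_k}|\ip fa|\ge\frac12n_k^{-1/2}|f|$ for all $f\in V_k$.
\item[(A3)] For every linear $S:V_k\to H_{20k}$ with $\|S\|_{2\to2}\le1$ and $\tr S=0$, there is $a\in\A_k$ such that
$$|Sa|^2\ge\frac{\|S\|_{HS}^2}{n_k}-n_k^{-1/3}\qquad\text{and}\qquad|\ip{Sa}{a'}|\le n_k^{-1/3}\quad\forall a'\in\A.$$
\end{itemize}
\end{lemma}

\begin{proof}
For every $k\in\N$ choose $n_k^{22}$ such vectors at random, all signs being independent and uniform. We show that the probability that one of the three properties fails at $k$ is summable in $k$. The lemma then follows from the Borel--Cantelli lemma, because the properties survive when we discard the vectors chosen for $k<k_*$. Write $n=n_k$, and let $k$ be large.

At most $2n^{22}$ of the vectors meet a given block of level $k$. By Hoeffding's inequality, each pair violates (A1) in that block with probability at most $2\exp(-n^{1/5}/8)$. Note that (A1) forces the vectors to be distinct.

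If $f\in V_k$ is a unit vector, then $|\ip fa|\le2$ and $\E|\ip fa|\ge(3n)^{-1/2}$ by Khintchine's inequality. The average in (A2) falls more than $n^{-1/2}/20$ below its mean with probability at most $\exp(-n^{21}/C)$. It suffices to exclude this on a $\frac1n$-net of the sphere, which has at most $(3n)^{4n}$ points.

For (A3), fix $S$ and put $\theta=\frac12n^{-1/3}$. Say that $a\in\A_k$ is \emph{spoiled by itself} if $|\ip{Sa}{a}|>\theta$ or $|Sa|^2<\|S\|_{HS}^2/n-\theta$, and that it is \emph{spoiled by} another of the random vectors $a'$ if $|\ip{Sa}{a'}|>\theta$. Suppose that every $a\in\A_k$ is spoiled, and select one spoiler for each. Colour $\A_k$ red and blue at random, and keep the red vectors whose spoiler is not a different red vector. Each vector is kept with probability at least $\frac14$. Hence there is $B\subset\A_k$ with $\#B\ge n^{22}/4$ such that every $a\in B$ is spoiled by itself or by a vector outside $B$.

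Now fix the set of indices of $B$ and condition on all the other vectors. For $a\in B$, the variables $\ip{Sa}{a}$ and $|Sa|^2$ have means $0$ and $\|S\|_{HS}^2/n$, and variances at most $8/n$. At most $2n^{440}$ vectors $a'$ are not orthogonal to $H_{20k}$. By the inequalities of Chebyshev and Hoeffding, $a$ is spoiled by itself or by a vector outside $B$ with probability at most
$$\pi_n=\frac{16}{n\theta^2}+4n^{440}\exp(-n\theta^2/8),$$
and these events are conditionally independent. As $\pi_n\to0$, the probability that all of $\A_k$ is spoiled is at most $(2\pi_n^{1/4})^{n^{22}}\le\exp(-n^{22})$. Finally, the set of admissible $S$ has a $\frac1n$-net for $\|\cdot\|_{2\to2}$ with at most $(3n)^{16n^{21}}$ elements, and passing to the net changes the quantities in (A3) by at most $C/n$.
\end{proof}

The elements of $\A_k$ will be called \emph{atoms of level $k$}, and $k(a)$ denotes the level of an atom $a$. For $J\subset\A$ and $x\in H$ we define
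$$\|x\|_J=\inf\bigg\{\Big(\|y\|_0^p+\sum_{a\in J}|c_a|^p\Big)^{1/p}\;:\;x=y+\sum_{a\in J}c_ak(a)a\bigg\},$$
where only finite sums are allowed, and we put $\|x\|=\|x\|_\A$. Clearly,
\begin{equation}\label{small}
\|x\|\le\|x\|_J\le\|x\|_0,\qquad\|a\|\le\frac1{k(a)}\quad\forall a\in\A.
\end{equation}
By (A1) and H\"older's inequality, for each block $b\subset V_k$,
\begin{equation}\label{bessel}
\Big|\sum_{a\in\A_k}c_aa_b\Big|^2\le2\sum_{a\in\A_k}c_a^2+n_k^{-2/5}\Big(\sum_{a\in\A_k}|c_a|\Big)^2\le4\Big(\sum_{a\in\A_k}|c_a|^p\Big)^{2/p}.
\end{equation}
A block $b$ of level $j$ is met only by atoms of levels $j-1$ and $j$, so
\begin{equation}\label{coord}
|x_b|\le5j\|x\|.
\end{equation}
In particular, $\|\cdot\|$ is a norm. From now on, $X$ is the completion of $(H,\|\cdot\|)$.

Every $f\in H$ acts on $X$ through the inner product. If $\|\cdot\|_*$ and $\|\cdot\|_{0,*}$ are the norms dual to $\|\cdot\|$ and $\|\cdot\|_0$, then
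\begin{equation}\label{dual}
\|f\|_*\le\|f\|_{0,*}+\rho(f)\le|f|+\rho(f),\qquad\rho(f):=\Big(\sum_{a\in\A}|k(a)\ip fa|^q\Big)^{1/q}.
\end{equation}
For $r\in\N$, let $M_r$ be the operator which multiplies the blocks of level $j$ by $m_j=\min\{1,\max\{0,2-j/r\}\}$. It is the identity on $H_r$ and it vanishes on the blocks of level at least $2r$.

\begin{prop}\label{map}
We have $\|M_r\|\le5$ and $M_r\to Id$ pointwise on $X$. Moreover, $X$ has an equivalent uniformly convex norm, in which it has the MAP.
\end{prop}

\begin{proof}
If $x=y+\sum_ac_ak(a)a$, then
$$M_rx=M_ry+\sum_am_{k(a)}c_ak(a)a+\sum_jj(m_{j+1}-m_j)\sum_{a\in\A_j}c_aa_{W_{j+1}}.$$
Since $j|m_{j+1}-m_j|\le2$, the last term has norm at most $4(\sum_a|c_a|^p)^{1/p}$ by \eqref{between} and \eqref{bessel}. Hence $\|M_r\|\le5$, and $M_r\to Id$ by the density of $H$. Next, $X$ is a quotient of the completion of $(H,\|\cdot\|_0)\oplus_p\ell_p(\A)$. This is a $p$-convex and $2$-concave lattice, so it has an equivalent uniformly convex norm \cite[Theorem 1.f.1]{LT79}, and therefore so does $X$. By Grothendieck's theorem, a separable reflexive space with the BAP has the MAP \cite[Theorem 1.e.15]{LT77}.
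\end{proof}

\subsection{Operators on the space}

Let $g_k$ be a centred Gaussian vector in $W_k$ with covariance $n_k^{-1}Id$. Then $\E|g_k|^2=1$ and $|g_k|\to1$ in probability. At most $2n_k^{22}$ atoms meet $W_k$, and each $\ip{g_k}{a}$ has variance at most $4/n_k$. Thus
\begin{equation}\label{gauss}
\E\rho(g_k)^q\le Ck^qn_k^{22-q/2}\longrightarrow0,\qquad\E\|g_k\|^4+\E\|g_k\|_*^4\le C.
\end{equation}
The same bounds hold for a centred Gaussian vector in $V_k$ with covariance $n_k^{-1}Id$. For $T\in\mathcal L(X)$ we consider the normalized traces
$$\tau_k(T)=\E\ip{Tg_k}{g_k}.$$
They satisfy $\tau_k(Id)=1$ and $|\tau_k(T)|\le C\|T\|$. The next theorem contains all that we need to know about $\mathcal L(X)$.

\begin{theorem}\label{rigid}
For all large $k$ and all $S,T\in\mathcal L(X)$,
$$|\tau_{k+1}(T)-\tau_k(T)|\le\frac C{\sqrt k}\|T\|,\qquad|\tau_k(ST)-\tau_k(S)\tau_k(T)|\le\frac C{\sqrt k}\|S\|\,\|T\|.$$
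\end{theorem}

Property (A3) only sees the levels up to $20k$. To prove Theorem \ref{rigid} we must also control the part of $T(V_k)$ which lies far out. There, subspaces of small dimension embed into $2$-concave lattices, and this gives the following estimate.

\begin{prop}\label{far}
Let $k$ be large and let $g$ be a centred Gaussian vector in $V_k$ with covariance $n_k^{-1}Id$. If $S:V_k\to H$ is linear and its range is orthogonal to $H_{10k}$, then
$$\big(\E\|Sg\|^2\big)^{1/2}\le C\max_{a\in\A_k}\|Sa\|.$$
\end{prop}

\begin{proof}
Let $E=S(V_k)$. For a block $b$ of level $j$, let $\Pi_b$ be the orthogonal projection onto $\{x_b:x\in E\}$. It is zero if $j\le10k$, and otherwise its rank is at most $4n_k\le4n_j^{1/10}$. Call an atom \emph{$b$-large} if $|\Pi_ba|>n_j^{-1/10}$, and let $J$ be the finite set of atoms which are $b$-large for some $b$.

If $B$ is a set of at most $\frac12n_j^{2/5}$ atoms meeting $b$, then by (A1) the Gram matrix of $(a_b)_{a\in B}$ is within $\frac12$, in operator norm, of its diagonal part. The diagonal entries are $1$ or $2$, so $\sum_{a\in B}|\Pi_ba|^2\le12n_j^{1/10}$. For large $k$ it follows that there are at most $12n_j^{3/10}$ $b$-large atoms. Consequently, $J_j=J\cap\A_j$ is empty for $j<10k$, and
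\begin{equation}\label{few}
\#J_j\le48n_j^{3/10}\le\tfrac12n_j^{2/5}\qquad\forall j\ge10k.
\end{equation}

We claim that
\begin{equation}\label{onlyJ}
\|x\|\le\|x\|_J\le C\|x\|\qquad\forall x\in E.
\end{equation}
Let $x\in E$ with $\|x\|<1$, and write $x=y+v+w$, where
$$\|y\|_0\le1,\qquad v=\sum_{a\in J}c_ak(a)a,\qquad w=\sum_{a\notin J}c_ak(a)a,\qquad\sum_a|c_a|^p\le1.$$
Fix a block $b$ of level $j$. The sum of $|c_a|k(a)$ over the atoms meeting $b$ is at most $j(2n_j^{22})^{1/q}\le Cn_j^{1/100}$. The definition of $J$ and \eqref{coord} give $|\ip{w_b}{x_b}|\le Cjn_j^{1/100-1/10}$, and (A1) gives $|\ip{w_b}{v_b}|\le Cn_j^{1/50-2/5}$. Therefore
$$|w_b|^2=\ip{w_b}{x_b-v_b-y_b}\le|w_b|\,|y_b|+Cn_j^{-1/20},$$
and so $|w_b|\le|y_b|+Cn_j^{-1/40}$. The error terms are summable over all blocks. Hence $\|w\|_0\le\|y\|_0+C$, and the decomposition $x=(y+w)+v$ proves \eqref{onlyJ}.

Next we show that $\|\cdot\|_J$ is equivalent to a lattice norm after a change of variables. By \eqref{few}, the Gram matrix of $(a_{U_j})_{a\in J_j}$ is within $\frac12$ of the identity. Choose an orthonormal basis $(e_a)_{a\in J_j}$ of the span of these vectors. Define $\Theta:H\to H$ by $\Theta e_a=a$ for $a\in J$, and by $\Theta=Id$ on the orthogonal complement of $\{e_a:a\in J\}$. For $u\in\bigoplus_jU_j$ and $w\in\bigoplus_jW_j$ we have
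$$\Theta(u+w)=\Theta_1u+\Theta_2u+w,\qquad\Theta^{-1}(u+w)=\Theta_1^{-1}u-\Theta_2\Theta_1^{-1}u+w,$$
where $\Theta_1$ maps each $U_j$ onto itself and $\Theta_2$ maps $U_j$ into $W_j\oplus W_{j+1}$. On each $U_j$, the maps $\Theta_1$, $\Theta_1^{-1}$ and $\Theta_2$ have Euclidean norm at most $2$, by the same Gram estimates. So by \eqref{between}, both $\Theta$ and $\Theta^{-1}$ have norm at most $C$ on $(H,\|\cdot\|_0)$.

We now work in some $H_s$ containing $E$ and $J$. By what we have just seen, $\|\Theta x\|_J$ is $C$-equivalent to
$$\nn x=\inf\bigg\{\Big(\|y\|_0^p+\sum_{a\in J}|c_a|^p\Big)^{1/p}\;:\;x=y+\sum_{a\in J}c_ak(a)e_a\bigg\}.$$
Complete $(e_a)_{a\in J}$ to a union of orthonormal bases of the blocks. In these coordinates the dual norm $\big(\|f\|_{0,*}^q+\sum_{a\in J}|k(a)\ip f{e_a}|^q\big)^{1/q}$ is a lattice norm which is $2$-convex with constant one. Hence $\nn\cdot$ is a lattice norm which is $2$-concave with constant one. Let $f_i\in V_k$ be such that the $i$-th coordinate of $\Theta^{-1}Sx$ is $\ip{f_i}x$. By $2$-concavity, (A2) and the triangle inequality,
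$$\big(\E\nn{\Theta^{-1}Sg}^2\big)^{1/2}\le\nn{(n_k^{-1/2}|f_i|)_i}\le2n_k^{-22}\sum_{a\in\A_k}\nn{\Theta^{-1}Sa}.$$
Together with \eqref{onlyJ}, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\|T\|\le1$ and let $g$ be as in Proposition \ref{far}. Let $\sigma=\frac14\E\ip{Tg}g$ be the normalized trace of $T$ on $V_k$, so that $|\sigma|\le C$. We first prove that
\begin{equation}\label{eigen}
\E\|Tg-\sigma g\|^2\le C/k.
\end{equation}
Replacing $T$ by $\frac15M_sT$ and letting $s\to\infty$, we may assume that $T(V_k)\subset H$. On $V_k$ we write $T-\sigma Id=S_1+S_2$, where
$$S_1=M_{10k}T-\sigma Id,\qquad S_2=(Id-M_{10k})T.$$
By \eqref{small}, $\|S_1a\|+\|S_2a\|\le C/k$ for every $a\in\A_k$. Proposition \ref{far} gives $\E\|S_2g\|^2\le C/k^2$.

The map $S_1$ takes values in $H_{20k}$ and has trace zero, and $\|S_1\|_{2\to2}\le Ck^2$ by \eqref{coord}. Applying (A3) to a multiple of $S_1$, we find $a\in\A_k$ such that $f=S_1a$ satisfies
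$$\E|S_1g|^2=\frac{\|S_1\|_{HS}^2}{n_k}\le|f|^2+Ck^4n_k^{-1/3},\qquad\rho(f)\le Ck^3n_k^{440/q-1/3}\le\frac Ck.$$
By \eqref{dual},
$$|f|^2\le\|f\|\,\|f\|_*\le\frac Ck\Big(|f|+\frac Ck\Big).$$
Thus $|f|\le C/k$ and $\E|S_1g|^2\le C/k^2$. Since $H_{20k}$ consists of $40k$ blocks, \eqref{between} gives $\|x\|^2\le40k|x|^2$ on $H_{20k}$. This proves \eqref{eigen}.

The components of $g$ in $W_k$ and $W_{k+1}$ are distributed as $g_k$ and $\sqrt2g_{k+1}$. By Jensen's inequality, \eqref{eigen} also holds with $g_k$ or $g_{k+1}$ in place of $g$. Pairing with these vectors and using \eqref{gauss}, we see that $\tau_k(T)$ and $\tau_{k+1}(T)$ are both within $C/\sqrt k$ of $\sigma$. This gives the first inequality of the theorem, and also $\E\|Tg_k-\tau_k(T)g_k\|^2\le C/k$. The second inequality follows from
\[\tau_k(ST)-\tau_k(S)\tau_k(T)=\E\ip{S(Tg_k-\tau_k(T)g_k)}{g_k}.\qedhere\]
\end{proof}

\subsection{Retractions}

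It will be convenient to let the level vary continuously.

\begin{definition}
Let $P\subset\N$ be an infinite arithmetic progression and let $t\ge\min P$ be real. Write $t=(1-\theta)k+\theta k'$, where $k<k'$ are consecutive elements of $P$ and $\theta\in[0,1]$. With $g_1,g_2,\dots$ independent, we put
$$\gamma(P,t)=\sqrt{1-\theta}\,g_k+\sqrt\theta\,g_{k'},\qquad\tau_{P,t}=(1-\theta)\tau_k+\theta\tau_{k'},\qquad\tau_t=\tau_{\N,t}.$$
\end{definition}

Note that $\gamma=\gamma(P,t)$ depends continuously on $t$, and that $\tau_{P,t}(T)=\E\ip{T\gamma}\gamma$. If $\Phi:X\to X$ is Lipschitz and of class $C^1$ (always in the Fr\'echet sense), Gaussian integration by parts gives
\begin{equation}\label{parts}
\E\ip{\Phi(\gamma)}\gamma=\E\,\tau_{P,t}\big(d\Phi(\gamma)\big).
\end{equation}

The next lemma replaces a retraction by a smooth map whose derivative has trace close to $1$ at a prescribed level, and trace $0$ at a later one.

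\begin{lemma}\label{smooth}
Suppose that $X$ has a GCCR. Then there is $\lambda\ge1$ with the following property. For all $\eta\in(0,1)$ and $k_0\in\N$ there are an integer $k_1>k_0$, a compact convex set $K\ni0$ and a $\lambda$-Lipschitz map $R:X\to K$ of class $C^1$ such that, with $K_\eta=(1-\eta)K$,
\begin{itemize}
\item[(R1)] $\|R(z)-z\|\le1$ for all $z\in K_\eta$,
\item[(R2)] $|\tau_{k_0}(dR(y))-1|\le\eta\big(1+d(y,K_\eta)\big)$ for all $y\in X$,
\item[(R3)] $\tau_{k_1}(dR(y))=0$ for all $y\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R_0$ be a $\kappa$-Lipschitz retraction onto a GCCR $K$. We may assume that $K-K$ spans a dense subspace. Indeed, otherwise its closed span is a hyperplane $X'$ and $X=X'\oplus\R e$ for any $e\in K$. Then $K-e$ is a Lipschitz retract of $X'$, and we can use $(K-e)+[0,1]e$ instead of $K$. We will take $\lambda=5\kappa$.

Fix a small $\ep\in(0,1)$. Choose finitely many points of $K$ whose differences span a subspace $E$ admitting a linear map $B:W_{k_0}\to E$ with $\|Bw-w\|\le\ep\|w\|$. After a translation, the barycentre of these points is $0$, and then $K\cap E$ is a neighbourhood of $0$ in $E$. Let $\varphi$ be an even smooth probability density on $E$ supported in $\eta K$, and put
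$$R_1(y)=\int_ER_0(y+e)\varphi(e)\,de\in K.$$
Since $K_\eta+\eta K=K$, the map $R_1$ fixes $K_\eta$ pointwise. For $h\in E$, the directional derivative $\partial_hR_1(y)=-\int_ER_0(y+e)\partial_h\varphi(e)\,de$ is Lipschitz in $y$ and equals $h$ when $y\in K_\eta$. So for some constant $A$,
$$\|\partial_hR_1(y)-h\|\le A\|h\|\,d(y,K_\eta)\qquad\forall y\in X,\ h\in E.$$
Replacing $K$ by $sK$ and $R_1$ by $sR_1(\cdot/s)$ for a large $s$, we may assume that $A\le\ep$. The map $R_1$ is still $\kappa$-Lipschitz.

By compactness there is $r\ge k_0$ with $\|M_rz-z\|\le\ep$ for all $z\in K$. Take a smooth probability density $\psi$ on $H_{2r}$ supported in $\ep B_X$, and define
$$R(y)=\int_{H_{2r}}R_1(M_ry+e)\psi(e)\,de.$$
This is a smooth $5\kappa$-Lipschitz map into $K$, and (R3) holds with $k_1=2r$. For $z\in K_\eta$ we have $\|R(z)-z\|\le2\kappa\ep$. Finally, let $w\in W_{k_0}$. Then $M_rw=w$, and the difference quotients of $R_1$ in the directions $w$ and $Bw$ differ by at most $\kappa\ep\|w\|$. As $d(M_ry+e,K_\eta)\le5d(y,K_\eta)+2\ep$ whenever $\|e\|\le\ep$, we get
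$$\|dR(y)w-w\|\le(\kappa+1)\ep\|w\|+\ep\|Bw\|\big(5d(y,K_\eta)+2\ep\big).$$
In view of \eqref{gauss}, both (R1) and (R2) hold if $\ep$ is small enough.
\end{proof}

\begin{theorem}\label{main}
There is a separable uniformly convex Banach space with the MAP which admits no Lipschitz retraction onto a generating compact convex subset.
\end{theorem}

\begin{proof}
The existence of a GCCR is not affected by renorming. By Proposition \ref{map}, it is therefore enough to show that $X$ has no GCCR. Assume that it has one, and let $\lambda$ be given by Lemma \ref{smooth}. We fix $L\in\N$ and prove that
\begin{equation}\label{goal}
L^{1/2-1/q}\le256\lambda,
\end{equation}
which is absurd for large $L$. Put
$$N=2^{L+1},\qquad\mu_l=1-2^{-l}\quad(1\le l\le L).$$
Let $\I$ be the set of dyadic intervals $I\subset[0,N)$ of length $2^{l(I)}$ with $1\le l(I)\le L$. The construction below depends on a large integer $Q$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $Q\to\infty$, with bounds depending only on $L$ and $\lambda$.

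\medskip
\emph{Step 1. The random input.} Let $\eta=1/Q$. By Theorem \ref{rigid} and \eqref{gauss} we can choose $k_0$ so large that the following holds. Whenever $t\ge k_0$, $S$ and $T$ are operators of norm at most one, and $P=P(I+\omega N)$ for some $I\in\I$ and some integer $0\le\omega<Q^6$, the vector $\gamma=\gamma(P,t)$ is defined and
\begin{gather}
|\tau_{P,t}(T)-\tau_t(T)|\le\eta,\qquad|\tau_t(ST)-\tau_t(S)\tau_t(T)|\le\eta,\label{mult}\\
\mathbb P\big(|\gamma|>2\ \text{ or }\ \rho(\gamma)>\eta\big)\le Q^{-5}.\label{typical}
\end{gather}
We take $k_1$, $K$ and $R$ from Lemma \ref{smooth}.

Let $t=(t_1,\dots,t_L)\in[k_0,k_1]^L$. A \emph{pulse} consists of a uniformly distributed integer $\omega\in[0,Q^6)$, called its \emph{slot}, and of vectors $(\gamma_I)_{I\in\I}$ which, given $\omega$, are independent copies of $\gamma\big(P(I+\omega N),t_{l(I)}\big)$. We associate with it the element $\xi\in X^N$ given by
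$$\xi(s)=\sum_{I\in\I,\ s\in I}\gamma_I\qquad(0\le s<N).$$
Take independent pulses indexed by $0\le j\le N$ and $1\le i\le Q$, with vectors $\gamma_I^{j,i}$ and associated elements $\xi^{j,i}$. We put
$$v_j=Q^{-1/p}\sum_{i=1}^Q\xi^{j,i}\in X^N,\qquad v=(v_0,\dots,v_{N-1}).$$
One may think of $v_j$ as the pulses emitted $j$ units of time ago.

Let also $\zeta_l$ be independent copies of $\gamma(\N,t_l)$, and let $\zeta=\zeta_1+\dots+\zeta_L$. By \eqref{between}, $\E\|\zeta\|\le2L$. We define
$$R_t(y)=\E R(y+\zeta),\qquad m_l(y)=\tau_{t_l}\big(dR_t(y)\big).$$
The map $R_t:X\to K$ is $\lambda$-Lipschitz and of class $C^1$, and $|m_l|\le C\lambda$. By \eqref{parts}, $m_l(y)=\E\ip{R(y+\zeta)}{\zeta_l}$. Hence $m_l$ is $C\lambda$-Lipschitz, and it is jointly continuous in $t$ and $y$. We build each of the Gaussian vectors above from its own copy of the sequence $(g_k)$. In this way all of them live on one probability space and depend continuously on $t$.

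\medskip
\emph{Step 2. A stationary state.} We equip $X^N$ with the maximum norm, and put $\lambda_{-1}=0$ and $\lambda_j=\lambda(1+\lambda_{j-1})$. Let $\mathcal F$ be the set of all $K$-valued maps of $x=(x_0,\dots,x_{N-1})\in(X^N)^N$ which are $\lambda_j$-Lipschitz in $x_j$ for each $j$. It is nonempty and convex, and it is compact and metrizable for pointwise convergence. Given $(F,t)\in\mathcal F\times[k_0,k_1]^L$, define
$$G(x)=\sum_{j=0}^{N-1}x_j(j),\qquad Z(x)=(1-\eta)\,\E F(x_1,\dots,x_{N-1},v_N),\qquad Y=Z+G.$$
Since $K$ is closed and convex, $Z$ takes values in $K_\eta$. Let $\widehat F=R_t\circ Y$, and let $\widehat t_l$ be the point of $[k_0,k_1]$ nearest to
$$t_l+\E m_l(Y(v))-\mu_l.$$
The map $Y$ is $(1+\lambda_{j-1})$-Lipschitz in $x_j$, so $\widehat F\in\mathcal F$. By equicontinuity and dominated convergence, $(F,t)\mapsto(\widehat F,\widehat t\,)$ is continuous. The Schauder--Tychonoff theorem provides a fixed point $(F,t)$, which we keep for the rest of the proof. Thus $F=R_t\circ(Z+G)$, and (R1) gives
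\begin{equation}\label{move}
\|F(x)-Z(x)\|\le1+\lambda\big(\|G(x)\|+2L\big)\qquad\forall x\in(X^N)^N.
\end{equation}

By the triangle inequality and \eqref{gauss},
\begin{equation}\label{crude}
\big(\E\|G(v)\|^4\big)^{1/4}=O(Q^{1/q}).
\end{equation}
If $t_l=k_0$, then (R2) shows that $|\E m_l(Y(v))-1|\le\eta(1+\E\|G(v)\|+2L)=o(1)$, and so $\widehat t_l>k_0$ for large $Q$. If $t_l=k_1$, then $m_l=0$ by (R3), and so $\widehat t_l<k_1$. Both cases are therefore impossible. Hence $k_0<t_l<k_1$, which forces $\E m_l(Y(v))=\mu_l$.

Now $m_l(Y(v))$ is a function of the $NQ$ independent elements $\xi^{j,i}$ with $j<N$. It is $O(Q^{-1/p})$-Lipschitz in each of them, and $\E\|\xi^{j,i}\|^2=O(1)$. By the Efron--Stein inequality its variance is $O(Q^{1-2/p})$. As $p<2$, we conclude that
\begin{equation}\label{conc}
\E|m_l(Y(v))-\mu_l|=o(1)\qquad(1\le l\le L).
\end{equation}

\medskip
\emph{Step 3. The response to one pulse.} Let $0\le j,s<N$. By induction on $j$, the equation $F=R_t\circ Y$ shows that $F$ has a continuous partial derivative $D_{j,s}(x)\in\mathcal L(X)$ with respect to $x_j(s)$, of norm at most $\lambda_j$, and that
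$$D_{j,s}(x)=dR_t(Y(x))\circ\Big(\delta_{js}Id+(1-\eta)\,\E D_{j-1,s}(x_1,\dots,x_{N-1},v_N)\Big).$$
Here $D_{-1,s}=0$, because $Z$ does not depend on $x_0$. Fix $l$ and put $\beta_{j,s}=\E\tau_{t_l}(D_{j,s}(v))$. We apply $\tau_{t_l}$ to the last formula at $x=v$, and use \eqref{mult} and \eqref{conc}. Since $(v_1,\dots,v_N)$ has the same distribution as $v$, we obtain
$$\beta_{j,s}=\mu_l(\delta_{js}+\beta_{j-1,s})+o(1).$$
It follows that $\beta_{j,s}=\mu_l^{j-s+1}+o(1)$ whenever $s\le j$.

Let $I\in\I$ with $l(I)=l$ and $I\subset[0,j]$. The derivative of $F(v)$ with respect to $\gamma_I^{j,i}$ is $Q^{-1/p}\sum_{s\in I}D_{j,s}(v)$. We condition on the slots and on the other Gaussian vectors, and apply \eqref{parts} and \eqref{mult}. This gives
$$\E\ip{F(v)}{\gamma_I^{j,i}}=Q^{-1/p}\Big(\sum_{s\in I}\mu_l^{j-s+1}+o(1)\Big).$$
If moreover $I\subset[0,j)$, then the same formula for $j-1$ yields
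$$\E\ip{Z(v)}{\gamma_I^{j,i}}=(1-\eta)\,\E\ip{F(v_1,\dots,v_N)}{\gamma_I^{j,i}}=Q^{-1/p}\Big(\sum_{s\in I}\mu_l^{j-s}+o(1)\Big).$$

Let $\I_j$ be the set of those $I\in\I$ which are the left half of a dyadic interval whose right half contains $j$. For such an $I$ and $s\in I$ we have $0<j-s<2^{l+1}$, where $l=l(I)$. Since $\mu_l^{2^l}\ge\frac14$, we get
$$\E\ip{Z(v)-F(v)}{\gamma_I^{j,i}}=Q^{-1/p}\Big(2^{-l}\sum_{s\in I}\mu_l^{j-s}+o(1)\Big)\ge Q^{-1/p}\Big(\frac1{16}+o(1)\Big).$$
For each $1\le l\le L$, exactly half of the integers $j\in[0,N)$ have an interval of length $2^l$ in $\I_j$. So the random functional
$$f=\sum_{j=0}^{N-1}\sum_{i=1}^Q\sum_{I\in\I_j}\gamma_I^{j,i}$$
has $QNL/2$ terms, and
\begin{equation}\label{lower}
\E\ip{Z(v)-F(v)}f\ge Q^{1/q}\Big(\frac{NL}{32}+o(1)\Big).
\end{equation}

\medskip
\emph{Step 4. The upper estimate.} Consider the $NQ$ pulses with $j<N$. Let $\mathcal E$ be the event that their slots are distinct and that all their vectors satisfy $|\gamma_I^{j,i}|\le2$ and $\rho(\gamma_I^{j,i})\le\eta$. There are $Q^6$ possible slots, so by \eqref{typical} the complement of $\mathcal E$ has probability $O(Q^{-4})$.

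Suppose that $\mathcal E$ occurs. A pulse with slot $\omega$ only involves the coordinates $I+\omega N$ of the norm $\nu$. These are subintervals of $[\omega N,(\omega+1)N)$, and the latter intervals are disjoint for different pulses. The pulse $(j,i)$ contributes to $G(v)$ through the $L$ intervals of $\I$ containing $j$, which are nested. Thus \eqref{chains} gives
$$\|G(v)\|\le\|G(v)\|_0\le Q^{-1/p}(NQ)^{1/p}\,2\sqrt L=2N^{1/p}\sqrt L.$$
As $2L\le\sqrt{NL}\le N^{1/p}\sqrt L$, it follows from \eqref{move} that
$$\|Z(v)-F(v)\|\le4\lambda N^{1/p}\sqrt L.$$
On the other hand, the intervals of $\I_j$ are pairwise disjoint. Hence the terms of $f$ correspond to pairwise disjoint elements of $\D$, and on such coordinates $\nu$ is the $\ell_p$-norm by \eqref{chains}. H\"older's inequality gives $\|f\|_{0,*}\le2(QNL)^{1/q}$, and by \eqref{dual},
$$\|f\|_*\le2(QNL)^{1/q}+NL.$$

Outside $\mathcal E$ we use \eqref{move}, \eqref{crude} and the bound $(\E\|f\|_*^4)^{1/4}=O(Q)$, which follows from \eqref{gauss}. By H\"older's inequality, the complement of $\mathcal E$ contributes $O(Q^{-2}Q^{1/q}Q)=o(1)$ to the expectation in \eqref{lower}. Altogether,
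$$\E\ip{Z(v)-F(v)}f\le8\lambda NL^{1/2+1/q}Q^{1/q}+O(1).$$
We compare this with \eqref{lower}, divide by $Q^{1/q}$ and let $Q\to\infty$. The result is \eqref{goal}, and the proof is complete.
\end{proof}

\begin{remark}
The convexity of $K$ is essential to our argument, since in Step 2 it allows us to average out the oldest pulses without leaving $K$. The main theorem of \cite{HM22} also covers nonconvex retracts, provided that their sections by an increasing sequence of finite dimensional subspaces with dense union have nonempty relative interior. We do not know whether $X$ has a compact Lipschitz retract of this more general kind.
\end{remark}

\begin{corollary}\label{cor}
There is a Banach space with a GCCR which has a complemented subspace with no GCCR.
\end{corollary}

\begin{proof}
Every separable space with the BAP is isomorphic to a complemented subspace of a space with a Schauder basis \cite{JRZ71,Pel71}. A space with a basis has a GCCR, by \cite{HM21} or by Theorem \ref{pi} below. We apply this to the space of Theorem \ref{main}.
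\end{proof}

\subsection{Spaces with the \texorpdfstring{$\pi$}{pi}-property}

We finally show that the MAP cannot be replaced by the $\pi$-property in Theorem \ref{main}. The retraction follows the truncation idea of \cite[Section 3]{HM21}, with a stopping rule adapted to projections which need not commute.

\begin{theorem}\label{pi}
Every separable Banach space $E$ with the $\pi$-property has a GCCR.
\end{theorem}

\begin{proof}
Let $P_0=0,P_1,P_2,\dots$ be finite rank projections of norm at most $\lambda$, with increasing ranges $E_n$, which converge pointwise to the identity. Put $d_n(x)=d(x,E_n)$, so that
$$\|x-P_nx\|\le(1+\lambda)d_n(x),\qquad\|P_{n+1}x-P_nx\|\le2\lambda d_n(x).$$
With $A=2\lambda+3$ we define
$$\Phi(x)=\sum_{n\ge0}A^nd_n(x),\qquad\Psi_m(x)=\sum_{n<m}A^nd_n(x)+\tfrac12A^md_m(x).$$
The set $K=\{\Phi\le1\}$ is closed, convex and bounded. It lies within distance $A^{-n}$ of $E_n$ and absorbs every point of $E_n$, so it is compact and generating. The function $\Psi_m$ is $A^m$-Lipschitz, and
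\begin{equation}\label{psi}
\Phi(P_mx)\le\Psi_m(x)\le\Phi(x),\qquad\Psi_{m+1}(x)-\Psi_m(x)\ge\tfrac12A^md_m(x).
\end{equation}
The first inequality holds because $(1+\lambda)\sum_{n<m}A^n\le\frac12A^m$. We define $P_t$ and $\Psi_t$ for real $t\ge0$ by linear interpolation. By convexity, $\Phi(P_tx)\le\Psi_t(x)$ for all $t$.

Let $x\in\bigcup_nE_n$, so that $P_tx=x$ and $\Psi_t(x)=\Phi(x)$ for large $t$. We set
$$R(x)=\begin{cases}0&\text{if }\Psi_0(x)\ge1,\\P_tx&\text{if }\Psi_t(x)=1\text{ for some }t\ge0,\\x&\text{if }\Phi(x)\le1.\end{cases}$$
By \eqref{psi}, the function $t\mapsto\Psi_t(x)$ is nondecreasing, and $P_tx$ is constant on any interval where $\Psi_t(x)$ is constant. So $R(x)$ is well defined, and it belongs to $K$.

Suppose that $\Psi_t(x)=\Psi_{t'}(y)=1$ with $t,t'\in[m,m+1]$. Then
$$\tfrac12A^md_m(x)|t-t'|\le|\Psi_t(x)-\Psi_{t'}(x)|=|\Psi_{t'}(y)-\Psi_{t'}(x)|\le A^{m+1}\|x-y\|,$$
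and hence
$$\|R(x)-R(y)\|\le\|P_tx-P_{t'}x\|+\|P_{t'}(x-y)\|\le\lambda(4A+1)\|x-y\|.$$
The space $E_n$ is covered by the finitely many closed sets $\{\Psi_0\ge1\}$, $\{\Phi\le1\}$ and $\{\Psi_m\le1\le\Psi_{m+1}\}$, $m<n$. The map $R$ is $\lambda(4A+1)$-Lipschitz on each of them, and therefore on $E_n$. Thus $R$ extends to a Lipschitz map from $E$ into $K$. It fixes $K\cap\bigcup_nE_n$, which is dense in $K$ because $P_m(K)\subset K$ by \eqref{psi}. So $R$ is a retraction onto $K$.
\end{proof}

\end{document}
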